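\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cHLS}{c_{\rm HLS}}
\newcommand{\cloc}{c_{\rm loc}}
\newcommand{\cBE}{c_{\rm BE}}
\newcommand{\cLS}{c_{\rm LS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
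\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Attainment of the sharp HLS stability constant]{Attainment of the sharp stability constant of the Hardy-Littlewood-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best stability constant is known to be attained for the fractional Sobolev inequality (K\"onig) and for its logarithmic endpoint (Chen-Wang). We study the same question for the Hardy-Littlewood-Sobolev inequality, where the distance to the optimizers is measured in $L^{\frac{2n}{n+2s}}$ and minimizing sequences may oscillate. We prove that the constant is attained whenever $n\geq20s+5$, and in every dimension $n\geq2$ when $s$ is small. Both results follow from a sharp criterion, valid for $0<s<\frac n4$: all minimizing sequences subconverge to minimizers, modulo conformal maps, if and only if the constant is smaller than that of the linearized problem. Splitting is excluded by the attraction of two arbitrary profiles, and oscillation by a random rounding argument.
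\end{abstract}

\maketitle

\section{Introduction}

Brezis and Lieb \cite{BL} asked whether the deficit in the sharp Sobolev inequality on $\Rn$, $n\geq3$, bounds the squared $\dot H^1$-distance to the optimizers. Bianchi and Egnell \cite{BE} showed that it does. Chen, Frank and Weth \cite{CFW} treated all orders $0<s<\frac n2$, and explicit constants for $s=1$ were found in \cite{DEFL}.

The best constant in such an estimate defines a new variational problem. K\"onig \cite{K1,K2} proved that this problem has a minimizer when $n\geq2$; for $n=1$ see \cite{PWW}. Minimizers have since been found for Caffarelli-Kohn-Nirenberg inequalities \cite{WW}, on hyperbolic space \cite{LSW}, for a nonlocal inequality on the Heisenberg group \cite{CW2}, and for the Euclidean and the conformal log-Sobolev inequalities \cite{DS,CW}. In all these works the distance comes from an inner product.

The Hardy-Littlewood-Sobolev (HLS) inequality is dual to the Sobolev inequality, and its natural distance is not Hilbertian. Its stability was proved by Carlen \cite{Carlen}. Chen, Lu and Tang \cite{CLT24,CLT26} obtained explicit lower bounds for the constant and determined their optimal order. To our knowledge, the existence of a minimizer was not known for any pair $(n,s)$.
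\medskip

We work with real-valued functions on $\Sn$, with the uniform probability measure $\sigma$. Stereographic projection carries every statement to $\Rn$. For $0<s<\frac n2$ put
\[
 p:=\frac{2n}{n+2s},\qquad q:=\frac{2n}{n-2s},\qquad
 Kf(\omega):=\kappa\int_{\Sn}\frac{f(\eta)}{|\omega-\eta|^{n-2s}}\dd\sigma(\eta),
\]
where $\kappa$ is fixed by $K1=1$. On the space $\cH_\ell$ of spherical harmonics of degree $\ell$, the operator $K$ has the eigenvalue
\[
 \lambda_\ell=\prod_{j=0}^{\ell-1}\frac{n+2j-2s}{n+2j+2s}.
\]
In particular $\lambda_1=p-1$. The bubbles are the elements of
\[
 \cM:=\{ag_\xi:\ a\in\R,\ \xi\in\R^{n+1},\ |\xi|<1\},\qquad
 g_\xi(\omega):=\Big(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\Big)^{\frac{n+2s}2}.
\]
For $f\in L^p(\Sn)$ set
\[
 E(f):=\ip f{Kf},\qquad \cD(f):=\|f\|_p^2-E(f),\qquad
 d(f):=\inf_{g\in\cM}\|f-g\|_p .
\]
The next two theorems are due to Lieb \cite{Lieb} and Carlen \cite{Carlen}, respectively.

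\begin{theoremA}
For every $f\in L^p(\Sn)$ one has $\cD(f)\geq0$, with equality exactly on $\cM$.
\end{theoremA}

\begin{theoremB}
For $n\geq1$ and $0<s<\frac n2$,
\[
 \cHLS:=\inf_{f\in L^p(\Sn)\setminus\cM}\frac{\cD(f)}{d(f)^2}>0 .
\]
\end{theoremB}

On the Sobolev side, write $\|u\|_*^2:=\ip u{K^{-1}u}$ and $d_*(u):=\inf_{g\in\cM}\|u-Kg\|_*$ for $u\in H^s(\Sn)$. Let $\cBE$ be the best constant in
\[
 \|u\|_*^2-\|u\|_q^2\geq\cBE\,d_*(u)^2 .
\]
Let $\cLS$ be the best constant in the stability estimate for Beckner's conformal log-Sobolev inequality,
\[
 \sum_{\ell\geq1}\sum_{j=0}^{\ell-1}\frac{2\|u_\ell\|_2^2}{n+2j}
 -\frac1n\int_{\Sn}u^2\log\frac{u^2}{\|u\|_2^2}\dd\sigma
 \geq\cLS\inf_{a,\xi}\|u-ag_\xi^{p/2}\|_2^2 .
\]
Here $u_\ell$ is the component of $u$ in $\cH_\ell$, and $g_\xi^{p/2}$ does not depend on $s$. It is known that $\cLS>0$ \cite{CLT25}. Part (i) below is from \cite{K1,K2}, and part (ii) is from Chen and Wang \cite{CW}.

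\begin{theoremC}
Let $n\geq2$.

\textup{(i)} For $0<s<\frac n2$, the constant $\cBE$ is attained. It is smaller than both $\frac{4s}{n+2s+2}$ and $2-2^{1-\frac{2s}n}$.

\textup{(ii)} The constant $\cLS$ is attained, and $\frac{\cBE}{2s}\to\cLS$ as $s\to0^+$.
\end{theoremC}

Duality does not carry Theorem C over to $\cHLS$, since it compares the two constants only up to a loss. A direct proof meets three obstacles.
\begin{itemize}
\item The distance $d$ is not given by a maximal correlation.
\item The two-bubble value is not the level at which sequences can split (Remark \ref{rem:deform}).
\item Bounded sequences in $L^p$ may oscillate, and convexity does not help: for $p<2$ and $b>0$, the function $t\mapsto|t|^p-b|t-z|^p$ is concave near $t=z\neq0$.
\end{itemize}

Our first result shows that, for $s<\frac n4$, compactness can be lost only by convergence to $\cM$. Let $T:=\cH_0\oplus\cH_1$, the tangent space of $\cM$ at $1$, and define
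\begin{equation}\label{eq:cloc}
 \cQ(w):=\sum_{\ell\geq2}(\lambda_1-\lambda_\ell)\|w_\ell\|_2^2,\qquad
 \cloc:=\inf_{w\in L^2(\Sn)\setminus T}\frac{\cQ(w)}{\dist_{L^p}(w,T)^2}.
\end{equation}
A sequence is called normalized if $\|f_k\|_p=1$.

\begin{theorem}\label{thm:criterion}
Let $n\geq1$ and $0<s<\frac n2$. Then $\cHLS\leq\cloc$. If equality holds, some normalized minimizing sequence satisfies $d(f_k)\to0$.

Suppose that $\cHLS<\cloc$, and let $\{f_k\}$ be any normalized minimizing sequence. After conformal transformations and passage to a subsequence, $\{|f_k|^p\}$ is equi-integrable. If moreover $s<\frac n4$, this subsequence can be chosen to converge in $L^p(\Sn)$ to a minimizer.
\end{theorem}

We verify the strict inequality in two ranges. This gives the main theorem.

\begin{theorem}\label{thm:main}
For each $n\geq2$ there is $s_n>0$ with the following property. If
\[
 n\geq20s+5\qquad\text{or}\qquad 0<s\leq s_n,
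\]
then there is $f\in L^p(\Sn)\setminus\cM$ with
\[
 \cD(f)=\cHLS\,d(f)^2 .
\]
Every minimizer is bounded. Up to conformal transformations, every normalized minimizing sequence has a subsequence converging in $L^p(\Sn)$ to a minimizer. Finally, for each $n\geq2$,
\begin{equation}\label{eq:limit}
 \lim_{s\to0^+}\frac{\cHLS}{2s}=\cLS .
\end{equation}
\end{theorem}

Thus there is an absolute constant $\theta>0$ such that $\cHLS$ is attained for all $n\geq2$ and $0<s\leq\theta n$. The Newtonian kernel, $s=1$, is covered for $n\geq25$. We do not decide whether $\cHLS<\cloc$ for the remaining parameters, which include $(n,s)=(3,1)$, and we do not compute $s_n$.
\medskip

The plan of the proof comes from \cite{K2} and \cite{CW}: one compares the infimum with a one-bubble level and a two-bubble level, and obtains strictness from the leading interaction of distant bubbles. From \cite{CW} we also take the limit $s\to0^+$, and the idea of keeping the whole set of nearest bubbles in a compact family in order to prove an $L^\infty$ bound.

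Since explicit bubbles do not give the splitting level here, we compute the interaction of the unknown profiles themselves, as is done for other problems, for example in \cite{FGL}. The profiles are Young measures, and we first show that they are bounded. Two bounded profiles at distance $L$ gain an energy of order $L^{2s-n}$, while all errors are $O(L^{-n})$. Hence there is only one profile.

To show that this profile is a function, we cut the sphere into cells of diameter $r$. In each cell we keep at random either the upper or the lower half of the Young measure, in the spirit of randomized rounding \cite{RT}. On average the energy increases by a multiple of $r^{2s}$. The norm and the distance to $\cM$ change unfavorably by at most $r^{n/2}$, up to a logarithm. This is where $s<\frac n4$ is used.
\medskip

Section \ref{sec:prelim} sets up the relaxed problem, and Section \ref{sec:two} computes the interaction of two profiles. Concentration is excluded in Section \ref{sec:conc} and oscillation in Section \ref{sec:osc}. Both theorems are proved in Section \ref{sec:proof}. A regularity lemma and a comparison with $\cBE$ are left to the appendices.

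\section{Preliminaries}\label{sec:prelim}

We write $c:=\cHLS$ and $\alpha:=\frac2p=1+\frac{2s}n$. A conformal map $\Phi$ of $\Sn$ acts by $f\mapsto J_\Phi^{1/p}f\circ\Phi$. This action preserves $\|\cdot\|_p$, $E$ and $\cM$, and it is transitive on the functions $g_\xi$. One has $\|g_\xi\|_p=1$ and $Kg_\xi=g_\xi^{p-1}$. As $|\xi|\to1$, $g_\xi\to0$ in measure, hence weakly in $L^p$.

We use the sharp uniform convexity of $L^p$, $1<p\leq2$, of Ball, Carlen and Lieb \cite{BCL}, in its tangent form:
\begin{equation}\label{eq:BCL}
 \|f\|_p^2\geq\|h\|_p^2+2\ip{h^*}{f-h}+(p-1)\|f-h\|_p^2,
\end{equation}
where $h^*:=\|h\|_p^{2-p}|h|^{p-2}h$. Next, let
\[
 \beta(t,z):=|t|^p+|z|^p-|t-z|^p .
\]
This function is symmetric and vanishes on the axes. Since $t\mapsto|t|^{p-2}t$ is H\"older continuous of order $p-1$ with constant at most $2$,
\begin{equation}\label{eq:beta}
 |\partial_z\beta|\leq4|t|^{p-1},\qquad |\partial_t\beta|\leq4|z|^{p-1},\qquad
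 |\beta(t,z)|\leq4|t|^{p-1}|z| .
\end{equation}
Suppose that $\{|a_k|^p\}$ is equi-integrable, and that $b_k$ is bounded in $L^p$ and tends to $0$ in measure. Truncating $a_k$ shows that $\int|a_k|^{p-1}|b_k|\to0$. Hence
\begin{equation}\label{eq:split}
 \|a_k+b_k\|_p^p=\|a_k\|_p^p+\|b_k\|_p^p+o(1).
\end{equation}

We describe Young measures by functions of an extra variable. Let $\cY:=L^p(\Sn\times(0,1))$, and regard $L^p(\Sn)$ as the subspace of functions independent of $y\in(0,1)$. For $F\in\cY$ put $\overline F(\omega):=\int_0^1F(\omega,y)\dd y$. We say that a sequence $a_k\in L^p(\Sn)$ \emph{generates} $F$ if $\{|a_k|^p\}$ is equi-integrable and
\[
 \int\Theta(\omega,a_k(\omega))\dd\sigma\longrightarrow
 \iint\Theta(\omega,F(\omega,y))\dd\sigma\dd y
\]
for all continuous $\Theta$ with $|\Theta(\omega,t)|\leq C(1+|t|^p)$. In that case $a_k\rightharpoonup\overline F$ in $L^p$. The following facts are standard; see \cite[Chapter 8]{FL} or \cite[Chapters 6 and 7]{Ped}. In (i), $F(\omega,\cdot)$ is the quantile function of the Young measure at $\omega$.

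\begin{lemma}\label{lem:young}
\textup{(i)} Every bounded sequence in $L^p(\Sn)$ has a subsequence of the form $a_k+b_k$, where $b_k\to0$ in measure and $a_k$ generates some $F\in\cY$ which is nondecreasing in $y$.

\textup{(ii)} Every $F\in\cY$ is generated by some sequence.

\textup{(iii)} If $a_k$ generates $F$ and $F$ is independent of $y$, then $a_k\to F$ in $L^p$.
\end{lemma}

For $F\in\cY$ and $g\in\cM$ define
\[
 B(F,g):=\iint\beta(F,g)\dd\sigma\dd y,\qquad
 G(F,g):=\|F\|_p^p-\|F-g\|_p^p=B(F,g)-\|g\|_p^p .
\]
Note that $G(F,g)\geq0$ forces $\|g\|_p\leq2\|F\|_p$. To $F$ we attach the triple
\[
 \tau(F):=\big(N(F),E(F),m(F)\big):=\Big(\|F\|_p^p,\ \ip{\overline F}{K\overline F},\ \sup_{g\in\cM}G(F,g)\Big).
\]
It is conformally invariant, and $0\leq m(F)\leq N(F)$. For $f\in L^p(\Sn)$ we have $d(f)^p=N(f)-m(f)$.

Let $\Sigma$ be the closure in $\R^3$ of $\{\tau(f):f\in L^p(\Sn)\}$. By the definition of $c$,
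\begin{equation}\label{eq:Psi}
 \Psi(N,E,m):=N^\alpha-E-c\,(N-m)_+^\alpha\geq0\qquad\text{on }\Sigma .
\end{equation}
The bubbles that compete in the definition of $m$ stay in a compact family.

\begin{lemma}\label{lem:compact}
Let $F\in\cY$ and $\mu,R>0$. There is $\varrho<1$ such that
\[
 \cK:=\{ag_\xi:\ |a|\leq R,\ |\xi|\leq\varrho\}
\]
contains every $g\in\cM$ for which $\|g\|_p\leq R$ and $B(H,g)\geq\mu$ for some $H\in\cY$ with $|H|\leq|F|$. In particular, the supremum defining $m(F)$ is attained.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $\mu\leq4R\iint|F|^{p-1}g_\xi$. The right side tends to $0$ as $|\xi|\to1$, which gives $\varrho$. If $m(F)>0$, take $\mu=m(F)/2$, $R=2\|F\|_p$, and use $B\geq G$ and the compactness of $\cK$. If $m(F)=0$, the supremum is attained at $g=0$.
\end{proof}

Distant pieces combine according to the commutative and associative rule
\[
 (N_1,E_1,m_1)\oplus(N_2,E_2,m_2):=(N_1+N_2,\ E_1+E_2,\ \max\{m_1,m_2\}).
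\]

\begin{lemma}\label{lem:decouple}
Suppose that $a_k$ generates $F$, that $b_k\to0$ in measure, and that $\tau(b_k)\to\rho$. Then $\tau(a_k+b_k)\to\tau(F)\oplus\rho$.
\end{lemma}

\begin{proof}
Put $f_k=a_k+b_k$ and $\rho=(N_\rho,E_\rho,m_\rho)$. The first component is handled by \eqref{eq:split}.

The operator $K$ is bounded from $L^p$ to $L^q$ and compact from $L^2$ to $L^q$. By equi-integrability, $a_k$ is the sum of a uniformly bounded function and a function that is uniformly small in $L^p$. So $\{Ka_k\}$ is precompact in $L^q$, and $Ka_k\to K\overline F$. Since $b_k\rightharpoonup0$, we get $E(f_k)\to E(F)+E_\rho$.

Now let $g_k\in\cM$ be bounded in $L^p$. Along a subsequence, one of two cases occurs, and in each we apply \eqref{eq:split}.
\begin{itemize}
\item[(a)] $g_k\to g\in\cM$ in $L^p$. Then $G(f_k,g_k)\to G(F,g)$ and $G(b_k,g_k)\to-\|g\|_p^p$.
\item[(b)] $g_k\to0$ in measure. Then $G(f_k,g_k)=G(b_k,g_k)+o(1)$.
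\end{itemize}
Choosing $g_k$ optimal for $f_k$ gives $\limsup m(f_k)\leq\max\{m(F),m_\rho\}$. Constant sequences give $\liminf m(f_k)\geq m(F)$. If $m_\rho>0$, choose $g_k$ optimal for $b_k$. Case (a) is then impossible, and (b) gives $\liminf m(f_k)\geq m_\rho$.
\end{proof}

\begin{corollary}\label{cor:relax}
If $F\in\cY$ and $\rho\in\Sigma$, then $\tau(F)\oplus\rho\in\Sigma$. In particular $\tau(F)\in\Sigma$.
\end{corollary}

\begin{proof}
Let $a_k$ generate $F$, and let $\tau(b_k)\to\rho$. Applying a sufficiently strong conformal dilation to each $b_k$, we may assume that $\|b_k\|_1\leq\frac1k$. Now use Lemma \ref{lem:decouple}.
\end{proof}

Conversely, every triple with positive energy contains a nontrivial profile.

\begin{lemma}\label{lem:extract}
Suppose that $\tau(f_k)\to(N,E,m)$ with $E>0$. After conformal transformations and passage to a subsequence, $f_k=a_k+b_k$ as in Lemma \ref{lem:young}\textup{(i)}, where $\overline F\neq0$, $\tau(b_k)\to\rho\in\Sigma$, and
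\[
 (N,E,m)=\tau(F)\oplus\rho .
\]
\end{lemma}

\begin{proof}
The functions $u_k=Kf_k$ satisfy $\|u_k\|_*^2=E(f_k)\leq\|f_k\|_p\|u_k\|_q$. In stereographic coordinates they are therefore bounded in $\dot H^s(\Rn)$ and bounded away from $0$ in $L^q(\Rn)$. By G\'erard's theorem \cite{Gerard}, such a sequence has a subsequence with a nonzero weak limit after translations and dilations. These maps are conformal, so we may assume that $f_k$ has a nonzero weak limit in $L^p$. Apply Lemmas \ref{lem:young} and \ref{lem:decouple}. The weak limit is $\overline F$.
\end{proof}

\section{The strict two-profile bound}\label{sec:two}

Since $\tau(1)=(1,1,1)$, Corollary \ref{cor:relax} gives $(2,2,1)\in\Sigma$. By \eqref{eq:Psi} we obtain the two-bubble bound
\begin{equation}\label{eq:twobubble}
 \cHLS\leq2^{1+\frac{2s}n}-2 .
\end{equation}

\begin{remark}\label{rem:deform}
Split configurations exist strictly below this level. Let $f$ be the normalization of $1+\eps w$, with $w\notin T$ bounded. By the proof of Proposition \ref{prop:local} below, $\tau(f)=(1,1-O(\eps^2),1-\delta)$, where $\delta$ is of order $\eps^p$. As $p<2$, the quotient of $\tau(f)\oplus\tau(f)$ is
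\[
 \frac{2^\alpha-2+O(\eps^2)}{(1+\delta)^\alpha}<2^\alpha-2
\]
for small $\eps$. So strictness in \eqref{eq:twobubble} does not by itself prevent splitting.
\end{remark}

We therefore show that any two bounded profiles do better at a large finite distance than at infinite distance.

\begin{proposition}\label{prop:glue}
Let $F_1,F_2\in\cY$ be bounded, with $\overline F_1\neq0$ and $\overline F_2\neq0$. Let $\mu>0$ satisfy $\mu\geq\max\{m(F_1),m(F_2)\}$. There are $\gamma,C>0$ and, for all large $L$, elements $H_L\in\cY$ such that
\begin{align}
 N(H_L)&\leq N(F_1)+N(F_2),\label{eq:glueN}\\
 E(H_L)&\geq E(F_1)+E(F_2)+\gamma L^{2s-n},\label{eq:glueE}\\
 m(H_L)&\leq\mu+CL^{-n}.\label{eq:gluem}
\end{align}
\end{proposition}

\begin{proof}
The potentials $u_i=K\overline F_i$ are continuous, and they are not identically zero because $K$ is injective. Rotations and changes of sign do not affect $\tau(F_i)$. So we may assume that both $u_i$ are positive at the north pole.

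Transfer all functions to $\Rn$ by stereographic projection from that pole, with the weight that preserves the $L^p$ norm (the $L^q$ norm for potentials). We keep the same letters. The kernel becomes $\kappa'|x-x'|^{2s-n}$ with $\kappa'>0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$,
\begin{equation}\label{eq:decay}
 |F_i(x,y)|\leq C\langle x\rangle^{-n-2s},\qquad |u_i(x)|\leq C\langle x\rangle^{2s-n}.
\end{equation}
The number $\gamma_i:=\int_{\Rn}\overline F_i\dd x$ is a positive multiple of the value of the spherical potential at the pole. Hence $\gamma_i>0$.

Fix a unit vector $e$ and set
\[
 A_1:=F_1(x,y)\one_{\{|x|<L\}},\qquad A_2:=F_2(x-3Le,y)\one_{\{|x-3Le|<L\}},
\]
and $H_L:=A_1+A_2$. The supports are disjoint, so \eqref{eq:glueN} holds.

By the convexity of $E$ and \eqref{eq:decay},
\[
 E(A_i)\geq E(F_i)-2\int_{|x|\geq L}|u_i\overline F_i|\dd x\geq E(F_i)-CL^{-n}.
\]
The two supports are at distance at least $L$, so dominated convergence gives
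\[
 \ip{\overline A_1}{K\overline A_2}=\kappa'(3L)^{2s-n}\big(\gamma_1\gamma_2+o(1)\big).
\]
Since $L^{-n}=o(L^{2s-n})$, this proves \eqref{eq:glueE}.

Finally, let $g\in\cM$ satisfy $G(H_L,g)\geq\mu$. Then $\|g\|_p$ is bounded independently of $L$. Because $\beta(0,z)=0$,
\[
 G(H_L,g)=B(A_1,g)+B(A_2,g)-\|g\|_p^p .
\]
So $B(A_i,g)\geq\frac\mu2$ for some $i$. The two cases are exchanged by a translation and a reflection of $e$, so let $i=1$. By Lemma \ref{lem:compact}, $g$ lies in a set $\cK$ independent of $L$. Hence $|g(x)|\leq C\langle x\rangle^{-n-2s}$. Using \eqref{eq:beta} and $(p-1)(n+2s)=n-2s$, we obtain
\begin{align*}
 |B(A_1,g)-B(F_1,g)|&\leq C\int_{|x|\geq L}\langle x\rangle^{-2n}\dd x\leq CL^{-n},\\
 |B(A_2,g)|&\leq CL^{-n-2s}\int_{|x|<L}\langle x\rangle^{2s-n}\dd x\leq CL^{-n}.
\end{align*}
Therefore $G(H_L,g)\leq G(F_1,g)+CL^{-n}\leq\mu+CL^{-n}$, which gives \eqref{eq:gluem}.
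\end{proof}

\section{Nonvanishing, boundedness, and non-concentration}\label{sec:conc}

In this section and the next we assume that $c<p-1$, and we fix
\[
 \tau_*=(1,E_*,m_*)\in\Sigma\qquad\text{with}\qquad\Psi(\tau_*)=0 .
\]
Then $E_*\geq1-c>0$. For $N,m\geq0$ the function $\Psi$ is $C^1$, and
\begin{equation}\label{eq:mono}
 \partial_N\Psi\geq\alpha(1-c)N^{\alpha-1},\qquad\partial_E\Psi=-1,\qquad
 0\leq\partial_m\Psi\leq\alpha cN^{\alpha-1}.
\end{equation}
To use Lemma \ref{lem:compact}, we need to know that the nearest bubbles do not vanish.

\begin{lemma}\label{lem:mpos}
One has $m_*>0$.
\end{lemma}

\begin{proof}
Suppose that $m_*=0$, so that $E_*=1-c$. By Lemma \ref{lem:extract}, $\tau_*=\tau(F)\oplus\rho$ with $F\neq0$, $m(F)=0$ and $\rho=(1-N(F),E_\rho,0)\in\Sigma$.

For each $\xi$, the function $a\mapsto\|F-ag_\xi\|_p^p$ is minimal at $a=0$. So $v:=\int_0^1|F|^{p-2}F\dd y\in L^q(\Sn)$ is orthogonal to $(1-\xi\cdot\omega)^{-(n+2s)/2}$ for all $\xi$. Differentiating at $\xi=0$, we see that $v$ is orthogonal to all polynomials. Thus $v=0$, and
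\[
 \|F\|_p^p=\iint|F|^{p-2}F\,(F-\overline F)\leq\|F\|_p^{p-1}\|F-\overline F\|_p .
\]
Apply \eqref{eq:BCL} in $\cY$ with $f=F$ and $h=\overline F$. The linear term vanishes, as in \cite{RX}, so
\[
 \|F\|_p^2\geq\|\overline F\|_p^2+(p-1)\|F\|_p^2 .
\]
By Theorem A, $E(F)\leq(2-p)N(F)^\alpha<(1-c)N(F)^\alpha$. By \eqref{eq:Psi}, $E_\rho\leq(1-c)(1-N(F))^\alpha$. Adding these and using $\alpha>1$ gives $E_*<1-c$, a contradiction.
\end{proof}

The nearest bubble need not be unique, and $m$ need not be differentiable. A one-sided variation is nevertheless enough for an $L^\infty$ bound.

\begin{proposition}\label{prop:bounded}
If $\tau_*=\tau(F)\oplus\rho$ with $F\in\cY$ and $\rho\in\Sigma$, then $F$ is bounded.
\end{proposition}

\begin{proof}
Let $u=K\overline F\in L^q$. For a measurable set $A\subset\Sn\times(0,1)$ and $0<\eta<1$, put $F_\eta:=(1-\eta\one_A)F$. Then
\begin{align*}
 N(F_\eta)&=N(F)-\big(1-(1-\eta)^p\big)\iint_A|F|^p,\\
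 E(F_\eta)&\geq E(F)-2\eta\iint_A|u||F| .
\end{align*}
By Lemmas \ref{lem:compact} and \ref{lem:mpos}, the bubbles with $G(F_\eta,g)\geq m_*$ are bounded in $L^\infty$, uniformly in $A$ and $\eta$. For such a bubble, \eqref{eq:beta} gives $G(F_\eta,g)\leq G(F,g)+C\eta\iint_A|F|$. Hence
\[
 m(F_\eta)\leq m_*+C\eta\iint_A|F| ,
\]
with $C$ independent of $A$ and $\eta$.

By Corollary \ref{cor:relax}, $\Psi(\tau(F_\eta)\oplus\rho)\geq0=\Psi(\tau_*)$. Insert the three estimates, use \eqref{eq:mono}, divide by $\eta$, and let $\eta\to0$. Since $\alpha p=2$, the result is
\[
 2(1-c)\iint_A|F|^p\leq\iint_A(2|u|+C)|F| .
\]
The set $A$ is arbitrary and $\frac1{p-1}=q-1$. So $|F|\leq C(1+|u|)^{q-1}$ almost everywhere, and the same bound holds for $\overline F$. Lemma \ref{lem:reg} shows that $u$ is bounded. Hence so is $F$.
\end{proof}

We can now apply the interaction estimate of Section \ref{sec:two}.

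\begin{proposition}\label{prop:nonconc}
Suppose that $\tau(f_k)\to\tau_*$. After conformal transformations and passage to a subsequence, $f_k=a_k+b_k$, where $\|b_k\|_p\to0$ and $a_k$ generates a bounded $F\in\cY$. This $F$ is nondecreasing in $y$ and satisfies $\tau(F)=\tau_*$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:extract} gives $\tau_*=\tau(F)\oplus\rho$, with $\overline F\neq0$ and $\rho=(N_\rho,E_\rho,m_\rho)=\lim\tau(b_k)$. By Proposition \ref{prop:bounded}, $F$ is bounded. It remains to prove that $N_\rho=0$, for then $\rho=(0,0,0)$.

Suppose first that $N_\rho>0$ and $E_\rho=0$. By \eqref{eq:mono},
\[
 \Psi(\tau(F))=\Psi(1-N_\rho,E_*,m(F))<\Psi(1,E_*,m(F))\leq\Psi(\tau_*)=0 .
\]
This contradicts Corollary \ref{cor:relax}.

Suppose next that $E_\rho>0$. Applying Lemma \ref{lem:extract} to $b_k$, we get
\[
 \tau_*=\tau(F)\oplus\tau(F')\oplus\rho',\qquad\overline{F'}\neq0,\quad\rho'\in\Sigma .
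\]
Since $\tau(F)\oplus\rho'\in\Sigma$, Proposition \ref{prop:bounded} shows that $F'$ is bounded. Let $H_L$ be given by Proposition \ref{prop:glue} for $F$, $F'$ and $\mu=m_*$. By Corollary \ref{cor:relax} and \eqref{eq:mono},
\begin{align*}
 0\leq\Psi(\tau(H_L)\oplus\rho')
 &\leq\Psi\big(1,\ E_*+\gamma L^{2s-n},\ m_*+CL^{-n}\big)\\
 &\leq-\gamma L^{2s-n}+C'L^{-n}.
\end{align*}
The right side is negative for large $L$, which is again a contradiction.
\end{proof}

\section{Exclusion of oscillations}\label{sec:osc}

The profile in Proposition \ref{prop:nonconc} could still depend on $y$. The energy is strictly convex in $\overline F$, while $N$ and each $G(\cdot,g)$ are affine in the law of $F$. This suggests perturbing the law. There may be infinitely many nearest bubbles, so we cannot hold all the quantities $G(\cdot,g)$ fixed. Random signs keep them all nearly fixed at once.

\begin{proposition}\label{prop:osc}
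Let $s<\frac n4$. If $F\in\cY$ is bounded and nondecreasing in $y$, and $\tau(F)=\tau_*$, then $F$ is independent of $y$.
\end{proposition}

\begin{proof}
Define the lower and upper halves of $F$, and half the gap between their means:
\[
 F^-(\omega,y):=F\big(\omega,\tfrac y2\big),\qquad
 F^+(\omega,y):=F\big(\omega,\tfrac{1+y}2\big),\qquad
 \phi:=\tfrac12\big(\overline{F^+}-\overline{F^-}\big).
\]
By monotonicity $\phi\geq0$, and $\phi(\omega)=0$ only if $F(\omega,\cdot)$ is constant. Assume, for a contradiction, that $\int\phi\dd\sigma>0$. The constants below may depend on $F$, but not on $r$.

For small $r>0$, partition $\Sn$ into at most $Cr^{-n}$ Borel sets $Q_j$ of chordal diameter at most $r$. Then $\sum_j\sigma(Q_j)^2\leq Cr^n$. Let $\epsilon_j$ be independent uniform random signs, and put $F_\epsilon:=F^{\epsilon_j}$ on $Q_j\times(0,1)$. The law of $F(\omega,\cdot)$ is the average of the laws of $F^\pm(\omega,\cdot)$. Hence, for every continuous $\Theta$,
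\begin{equation}\label{eq:affine}
\begin{split}
 &\iint\Theta(\omega,F_\epsilon)-\iint\Theta(\omega,F)\\
 &\qquad=\sum_j\frac{\epsilon_j}2\iint_{Q_j\times(0,1)}\big[\Theta(\omega,F^+)-\Theta(\omega,F^-)\big].
\end{split}
\end{equation}

\emph{Step 1: the energy.} We have $\overline{F_\epsilon}=\overline F+\sum_j\epsilon_j\phi\one_{Q_j}$. The kernel is at least $\kappa r^{2s-n}$ on $Q_j\times Q_j$. By independence and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:oscE}
 \mathbb E\,E(F_\epsilon)-E_*=\sum_jE(\phi\one_{Q_j})
 \geq\kappa r^{2s-n}\sum_j\Big(\int_{Q_j}\phi\dd\sigma\Big)^2\geq\gamma r^{2s}
\end{equation}
for some $\gamma>0$.

\emph{Step 2: the norm.} Taking $\Theta=|t|^p$ in \eqref{eq:affine} gives
\begin{equation}\label{eq:oscN}
 \mathbb E\,|N(F_\epsilon)-1|\leq C\Big(\sum_j\sigma(Q_j)^2\Big)^{1/2}\leq Cr^{n/2}.
\end{equation}

\emph{Step 3: the distance.} Since $|F_\epsilon|\leq\|F\|_\infty$ and $m_*>0$, Lemma \ref{lem:compact} gives a set $\cK$, independent of $r$ and $\epsilon$, which contains all $g$ with $G(F_\epsilon,g)\geq m_*$. Thus
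\[
 m(F_\epsilon)\leq m_*+\sup_{g\in\cK}|X(g)|,\qquad X(g):=G(F_\epsilon,g)-G(F,g).
\]
By \eqref{eq:affine} and \eqref{eq:beta}, $X(g)=\sum_j\epsilon_jx_j(g)$ with deterministic coefficients satisfying
\[
 |x_j(g)|\leq C\sigma(Q_j),\qquad|x_j(g)-x_j(g')|\leq C\sigma(Q_j)\|g-g'\|_\infty
\]
for $g,g'\in\cK$. The set $\cK\subset L^\infty$ is a Lipschitz image of a bounded subset of $\R^{n+2}$. So it has an $r^n$-net with $J\leq Cr^{-n(n+2)}$ elements. Replacing $g$ by a nearest point of the net changes $X(g)$ by at most $Cr^n$.

For $J$ Rademacher sums whose coefficient vectors have Euclidean norm at most $v$, the expected maximum of the absolute values is at most $v\sqrt{2\log(2J)}$; see \cite[Section 2.5]{BLM}. Here $v\leq Cr^{n/2}$, so
\begin{equation}\label{eq:oscm}
 \mathbb E\,\big(m(F_\epsilon)-m_*\big)_+\leq Cr^{n/2}\sqrt{\log(1/r)} .
\end{equation}

\emph{Step 4: conclusion.} On bounded sets, $\Psi$ is Lipschitz in $(N,m)$ and nondecreasing in $m$. Corollary \ref{cor:relax} and \eqref{eq:oscE}-\eqref{eq:oscm} give
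\[
 0\leq\mathbb E\,\Psi(\tau(F_\epsilon))\leq Cr^{n/2}\sqrt{\log(1/r)}-\gamma r^{2s}.
\]
Since $2s<\frac n2$, this is false for small $r$.
\end{proof}

\section{Proof of Theorems \ref{thm:criterion} and \ref{thm:main}}\label{sec:proof}

It remains to analyze sequences that approach $\cM$. We no longer assume that $c<p-1$.

\begin{proposition}\label{prop:local}
The number $\cloc$ is the smallest possible value of
\[
 \liminf_{k\to\infty}\frac{\cD(f_k)}{d(f_k)^2}
\]
over normalized sequences $f_k\notin\cM$ with $d(f_k)\to0$. Moreover,
\begin{equation}\label{eq:clocbounds}
 \frac{4s(n-2s)}{(n+2s)(n+2s+2)}=\lambda_1-\lambda_2\leq\cloc\leq p-1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda_0=1$ and $\lambda_1=p-1$,
\[
 \cQ(w)=(p-1)\|w\|_2^2+(2-p)\Big(\int w\Big)^2-E(w).
\]
Let $R(t):=|1+t|^p-1-pt$, so that $0\leq R(t)\leq C|t|^p$. For $\|w\|_p=1$,
\[
 \|1+\eps w\|_p^p=1+p\eps\int w+\int R(\eps w),
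\]
and the last term is $O(\eps^p)$. Raising this to the power $\alpha$, we find, uniformly in $w$,
\begin{equation}\label{eq:expand}
 \cD(1+\eps w)=\alpha\int R(\eps w)+\eps^2\Big[(2-p)\Big(\int w\Big)^2-E(w)\Big]+o(\eps^2).
\end{equation}

\emph{Lower bound.} Let $f_k$ be as in the statement. We may assume that the quotients are bounded. By Lemma \ref{lem:compact}, $f_k$ has a nearest bubble. After a conformal transformation and multiplication by a constant, this bubble is $1$. Thus $f_k=1+\eps_kw_k$, with $\|w_k\|_p=1$ and $\eps_k=d(f_k)\to0$. By minimality, $|w_k|^{p-2}w_k$ is orthogonal to $T$. H\"older's inequality then gives $\dist_{L^p}(w_k,T)=1$.

By \eqref{eq:expand}, $\int R(\eps_kw_k)\leq C\eps_k^2$. Fix $0<\eta\leq\frac12$, and let $v_k:=w_k\one_{\{|\eps_kw_k|\leq\eta\}}$. We have
\[
 R(t)\geq c_\eta|t|^p\quad(|t|>\eta),\qquad
 \alpha R(t)\geq(p-1)(1-\eta)t^2\quad(|t|\leq\eta),
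\]
with $c_\eta>0$. The first inequality gives $\|w_k-v_k\|_p^p\leq C_\eta\eps_k^{2-p}\to0$. The second gives $\|v_k\|_2\leq C$, with $C$ independent of $\eta$. Hence \eqref{eq:expand} yields
\[
 \frac{\cD(f_k)}{\eps_k^2}\geq\cQ(v_k)-C\eta+o(1)\geq\cloc-C\eta+o(1).
\]
Let $k\to\infty$ and then $\eta\to0$.

\emph{Upper bound.} Let $w\notin T$ be bounded. By \eqref{eq:expand}, $\cD(1+\eps w)=\eps^2\cQ(w)+o(\eps^2)$. A bubble $ag_\xi$ nearest to $1+\eps w$ is within $O(\eps)$ of $1$ in $L^p$. The parametrization is an immersion at $(a,\xi)=(1,0)$, and $ag_\xi\to1$ forces $(a,\xi)\to(1,0)$. So $|a-1|+|\xi|=O(\eps)$, and $ag_\xi-1$ is within $O(\eps^2)$ of $T$. It follows that
\[
 d(1+\eps w)\geq\eps\dist_{L^p}(w,T)-O(\eps^2).
\]
Bounded functions are dense in $L^2$. A diagonal sequence therefore has quotients tending to $\cloc$.

\emph{Proof of \eqref{eq:clocbounds}.} The lower bound follows from
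\[
 \cQ(w)\geq(\lambda_1-\lambda_2)\dist_{L^2}(w,T)^2
\]
and $\|\cdot\|_p\leq\|\cdot\|_2$. For the upper bound, take $w_j\rightharpoonup0$ with $|w_j|=1$. Then $\cQ(w_j)\to p-1$. Also $\|w_j-v\|_p\geq\int w_j(w_j-v)=1-o(1)$, uniformly for $v$ in bounded subsets of $T$. So $\dist_{L^p}(w_j,T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The first two assertions are contained in Proposition \ref{prop:local}. Suppose that $c<\cloc$. Then $c<p-1$ by \eqref{eq:clocbounds}.

Let $\{f_k\}$ be a normalized minimizing sequence. Along a subsequence, $\tau(f_k)\to\tau_*=(1,E_*,m_*)$. Since $d(f_k)\leq1$, we have
\[
 \Psi(\tau_*)=\lim_{k\to\infty}\big(\cD(f_k)-c\,d(f_k)^2\big)=0 .
\]
By Proposition \ref{prop:local}, $d(f_k)$ stays away from $0$, so $m_*<1$. Proposition \ref{prop:nonconc} gives the equi-integrability, together with a bounded profile $F$ such that $\tau(F)=\tau_*$.

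If $s<\frac n4$, Proposition \ref{prop:osc} shows that $F$ is a function $f\in L^p(\Sn)$. By Lemma \ref{lem:young}(iii), $f_k\to f$ in $L^p$. Finally, $d(f)^p=1-m_*>0$ and $\Psi(\tau(f))=0$. So $f$ is a minimizer.
\end{proof}

By \eqref{eq:clocbounds}, the hypothesis of Theorem \ref{thm:criterion} holds as soon as $\cHLS<\lambda_1-\lambda_2$. In high dimensions this follows from the two-bubble bound.

\begin{lemma}\label{lem:high}
If $n\geq20s+5$, then $\cHLS<\lambda_1-\lambda_2$.
\end{lemma}

\begin{proof}
Put $x=\frac{2s}n$. The hypothesis reads $\frac2n\leq0.4-4x$, so $x<0.1$. Thus
\[
 \lambda_1-\lambda_2=\frac{2x(1-x)}{(1+x)(1+x+\frac2n)}
 \geq\frac{2x(1-x)}{(1+x)(1.4-3x)}\geq\frac{2x(1-x)}{1.4-1.6x}.
\]
The function $(2^x-1)/x$ is convex. It tends to $\log2<0.7$ at $0$ and is less than $0.72$ at $0.1$. So it is at most $0.7+0.2x$ on $(0,0.1]$. On this interval,
\[
 (0.7+0.2x)(1.4-1.6x)\leq0.98-0.84x<1-x .
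\]
Hence $2(2^x-1)<\lambda_1-\lambda_2$, and \eqref{eq:twobubble} completes the proof.
\end{proof}

For small $s$ we use a cubic term that survives at the logarithmic endpoint. The test function is the one used in \cite{K1}; see also \cite{CLT23}.

\begin{lemma}\label{lem:small}
For each $n\geq2$ there is $s_n\in(0,\frac14]$ such that $\cHLS<\lambda_1-\lambda_2$ for $0<s\leq s_n$.
\end{lemma}

\begin{proof}
Let $Y\in\cH_2$ be the positive multiple of $\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1$ with $\|Y\|_2=1$. Then $\int Y^3>0$. We test with $f=1+tY$. All constants in this proof are independent of $s\in(0,\frac14]$.

Put $h_\xi:=Kg_\xi=g_\xi^{p-1}$. On the cap $\{\xi\cdot\omega\leq-|\xi|/2\}$ we have
\[
 h_\xi\leq(1+|\xi|/2)^{-1/2}\leq1-|\xi|/6 .
\]
Since $\|h_\xi\|_2\leq\|h_\xi\|_q=1$, there is $c_1>0$ with
\[
 1-\int h_\xi\geq\tfrac12\|h_\xi-1\|_2^2\geq c_1|\xi|^2 .
\]
On the other hand, $|\int Yh_\xi|\leq C|\xi|^2$. For $|\xi|\leq\frac12$ this follows from Taylor's formula and $Y\perp T$, and otherwise from $\|h_\xi\|_2\leq1$. Hence there is $t_0>0$ such that, for $|t|\leq t_0$, we have $f\geq\frac12$ and $0<\int fh_\xi\leq1$ for all $\xi$. By Theorem A,
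\[
 \|f-ag_\xi\|_p^2\geq E(f-ag_\xi)=E(f)-2a\int fh_\xi+a^2\geq E(f)-1=\lambda_2t^2 .
\]
So $d(f)^2\geq\lambda_2t^2$.

The quantity $\|1+tY\|_p^2$ is smooth in $(p,t)\in[1,2]\times[-t_0,t_0]$, and it equals $1+t^2$ at $p=2$. Its fourth derivative in $t$ is therefore $O(2-p)$, and
\[
 \|f\|_p^2=1+(p-1)t^2-\frac{(p-1)(2-p)}3\,t^3\int Y^3+O\big((2-p)t^4\big).
\]
Here $p\geq\frac85$. Fixing a small $t>0$, we obtain $\gamma>0$ such that
\[
 \cHLS\leq\frac{\lambda_1-\lambda_2-\gamma(2-p)}{\lambda_2}.
\]
The right side is less than $\lambda_1-\lambda_2$ when $\gamma(2-p)>(1-\lambda_2)(\lambda_1-\lambda_2)$. This holds for small $s$, because $2-p=\frac{4s}{n+2s}$, while the product is $O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both ranges $s<\frac n4$. By Lemmas \ref{lem:high} and \ref{lem:small} and by \eqref{eq:clocbounds}, we have $\cHLS<\cloc$. Theorem \ref{thm:criterion} gives existence and compactness. If $f$ is any normalized minimizer, Proposition \ref{prop:bounded} applies with $\tau_*=\tau(f)$ and $\rho=(0,0,0)$, so $f$ is bounded. To obtain \eqref{eq:limit}, multiply the inequalities of Lemma \ref{lem:compare} by $2s$, let $s\to0^+$, and use Theorem C(ii).
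\end{proof}

\appendix

\section{Regularity of the potential}

The next lemma is the Brezis-Kato argument \cite{BK}. A similar statement appears in \cite[Appendix D]{CW}.

\begin{lemma}\label{lem:reg}
Let $f\in L^p(\Sn)$ and $u=Kf$. If $|f|\leq C(1+|u|)^{q-1}$, then $u$ is bounded.
\end{lemma}

\begin{proof}
Fix a finite $r\geq q$ with $r>(q-1)\frac n{2s}$. For $L\geq1$ write $f=Vu+W$, where
\[
 V:=\frac fu\one_{\{|u|>L\}},\qquad W:=f\one_{\{|u|\leq L\}} .
\]
The function $W$ is bounded, and $|V|\leq C|u|^{q-2}\one_{\{|u|>L\}}$. Since $(q-2)\frac n{2s}=q$ and $u\in L^q$, we have $\|V\|_{n/(2s)}\to0$ as $L\to\infty$.

For $t\in\{q,r\}$, the HLS inequality and H\"older's inequality give
\[
 \|K(Vv)\|_t\leq C\|V\|_{n/(2s)}\|v\|_t .
\]
For large $L$, the map $v\mapsto K(Vv)+KW$ is thus a contraction of both $L^q$ and $L^r$. Its fixed point in $L^q$ is $u$. As $L^r\subset L^q$, the two fixed points agree, so $u\in L^r$. Then $f\in L^{r/(q-1)}$, with an exponent larger than $\frac n{2s}$. H\"older's inequality shows that $u=Kf$ is bounded.
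\end{proof}

\section{Comparison with the Sobolev constant}

We run Carlen's duality argument \cite{Carlen}, with the completion of the square from \cite{DJ}, and keep track of the constants.

\begin{lemma}\label{lem:compare}
For $n\geq1$ and $0<s<\frac n2$,
\[
 \frac1{\cBE}-1\leq\frac1{\cHLS}\leq\frac1{p-1}+\frac1{(p-1)^2\cBE}.
\]
\end{lemma}

\begin{proof}
For $u\in L^q$ let $u^\circ:=\|u\|_q^{2-q}|u|^{q-2}u$. Then $(u^\circ)^*=u$, and $(Kg)^\circ=g$ for $g\in\cM$. Adding \eqref{eq:BCL} to the same inequality with $f$ and $h$ exchanged, we get
\begin{equation}\label{eq:lip}
 (p-1)\|u^\circ-v^\circ\|_p\leq\|u-v\|_q .
\end{equation}
Write $\mathcal S(u):=\|u\|_*^2-\|u\|_q^2\geq0$. For $f\in L^p$ and $u\in H^s$,
\begin{equation}\label{eq:square}
 \cD(f)+\|u-Kf\|_*^2=\mathcal S(u)+\big(\|f\|_p^2+\|u\|_q^2-2\ip fu\big).
\end{equation}

Take $f=u^\circ$. The bracket vanishes, so $\mathcal S(u)\geq c\,d(f)^2+\|u-Kf\|_*^2$. By Theorem A, $\|K(f-g)\|_*\leq\|f-g\|_p$, so $d_*(u)\leq\|u-Kf\|_*+d(f)$. The Cauchy-Schwarz inequality gives $d_*(u)^2\leq(1+\frac1c)\mathcal S(u)$. This is the first inequality.

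Take $u=Kf$ instead. By \eqref{eq:BCL} with $h=u^\circ$, the bracket in \eqref{eq:square} is at least $(p-1)\|f-u^\circ\|_p^2$. Hence
\[
 \cD(f)\geq\cBE\,d_*(u)^2+(p-1)\|f-u^\circ\|_p^2 .
\]
By \eqref{eq:lip} and $\|\cdot\|_q\leq\|\cdot\|_*$, we have $d(f)\leq\|f-u^\circ\|_p+\frac1{p-1}d_*(u)$. The Cauchy-Schwarz inequality now gives the second inequality.
\end{proof}

\end{document}
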